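# Domino tilings of three-dimensional boxes: counting by twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count, to exponential order, the domino tilings of a large three-dimensional box that have a prescribed twist. On a box of side of order $n$, the twist divided by $n^4$ converges to a quarter of the helicity of the macroscopic flow of the tiling. The count is obtained by maximizing entropy at fixed helicity. The same variational problem gives the asymptotic range of the twist and describes a typical tiling with a given twist. We also show that the largest twist of a flat $L\times M\times N$ box is asymptotic to $\frac14\lfloor N^2/4\rfloor LM$, for every height $N\ge2$.

## 1. Introduction

Two theorems underlie much of the theory of planar domino tilings. Any two tilings of a simply connected region are joined by flips [13], and the tilings of a large region can be counted by solving a variational problem [5]. In dimension three the first statement fails. Milet and Saldanha [11] attached to each tiling $t$ of a box an integer $\operatorname{Tw}(t)$, the *twist*, which flips preserve and trits change by one. The second statement survives: Chandgotia, Sheffield and Wolfram [4] proved a variational principle in which a divergence-free flow replaces the height function.

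This paper brings the twist into that variational principle. We ask which values the twist takes (a question raised in [11]), how many tilings have each value, and what those tilings look like.

Fix a box $\mathcal B=[0,a]\times[0,b]\times[0,c]$ with integer sides. Throughout, $n$ is even and $\mathbb P_n$ is the uniform measure on tilings of $n\mathcal B$. A tiling $t$ of $n\mathcal B$ has a *flow* $g_t:\mathcal B\to\mathbb R^3$, which records the directions of its dominoes. Limits of such flows form a set $\mathcal F$ of divergence-free fields. A field $g\in\mathcal F$ has an entropy deficit $E(g)$ and a normalized helicity $H(g)$, both defined in Section 2. Set

$$
\tau_*=\max_{g\in\mathcal F}H(g),\qquad I(\tau)=\min\{E(g): g\in\mathcal F,\ H(g)=\tau\}\quad(|\tau|\le\tau_*).\tag{1}
$$

We shall see that $\tau_*>0$, that $I$ is even and strictly increasing on $[0,\tau_*]$, and that $I(0)=I(0+)=0$. In particular, $I$ is continuous outside a countable set.

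**Theorem 1.** *The twist of tilings of $n\mathcal B$ has the following properties as $n\to\infty$.*

(i) *Its maximum is $(\tau_*+o(1))n^4$. For each $\varepsilon>0$ and all large $n$, every integer $k$ with $|k|\le(\tau_*-\varepsilon)n^4$ is the twist of some tiling.*

(ii) *Let $k_n$ be integers with $k_n/n^4\to\tau$, where $|\tau|<\tau_*$. Then every limit point of $-n^{-3}\log\mathbb P_n(\operatorname{Tw}=k_n)$ lies in $[I(|\tau|),I(|\tau|+)]$. If $I$ is continuous at $\tau$, it follows that*
$$
\mathbb P_n(\operatorname{Tw}=k_n)=\exp\big(-n^3(I(\tau)+o(1))\big).
$$

(iii) *In the situation of* (ii), *suppose $I$ is continuous at $\tau$. Then the flow of a uniformly random tiling with twist $k_n$ converges in probability, in the weak topology, to the set of minimizers in* (1). *If $\tau\ne0$, no minimizer is the zero flow.*

Milet [10] showed that the largest twist of an $L\times M\times N$ box with $L\ge M\ge N$ has order $LMN^2$. For flat boxes we obtain the exact constant.

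**Theorem 2.** *There is an absolute constant $C$ such that, whenever $L\ge M\ge N\ge2$ and $LMN$ is even, the largest twist $T$ of a tiling of the $L\times M\times N$ box satisfies*
$$
1-C\Big(\frac NM\Big)^{1/3}\le\frac{T}{\frac14\lfloor N^2/4\rfloor LM}\le1 .
$$

The upper bound is a simple count along columns. The content of Theorem 2 is the matching construction.

The closest earlier result on the distribution of the twist is due to Saldanha [12], who proved a normal law for cylinders with a fixed base and height tending to infinity. Here all three sides grow. The relation between twist and Hopf-type invariants goes back to [2, 7], and Khesin and Saldanha [9] realized the twist as the helicity of a vector field supported in pipes. Our Lemma 3.2 is a variant of their identity, using a bounded field that has the same scaling limit as the tiling flow. All of our information about entropy comes from [4]. The role of the twist in flip connectivity is studied in [6].

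Theorem 1 works at the scale $n^4$. It falls short of the normal law expected for cubes at the scale $n^{3/2}$, which we do not prove. The function $I$ is not explicit, since the entropy function of the three-dimensional model is unknown.

Section 2 fixes notation and states the results we quote. Section 3 expresses the twist as a helicity. Section 4 constructs tilings with prescribed twist and proves Theorem 2. Section 5 studies the variational problem, and Section 6 proves Theorem 1. Section 7 contains examples and consequences.

## 2. Definitions and notation

A *cube* is a unit cube with vertices in $\mathbb Z^3$. Cubes are colored black and white as on a checkerboard. A *domino* is the union of two cubes sharing a face. For a domino $d$, let $v(d)$ be the center of its black cube minus the center of its white cube. Given a tiling $t$, we write $v(p)=(v_1,v_2,v_3)(p)$ for the vector of the domino covering the point or cube $p$. The third direction is *vertical*, and horizontal layers of cubes are *floors*.

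Two perpendicular horizontal dominoes meet at most one common column of cubes. The definition of the twist in [11] can therefore be written

$$
\operatorname{Tw}(t)=\frac14\sum_{x,y}\ \sum_{z<z'}\big(v_1(x,y,z')\,v_2(x,y,z)-v_2(x,y,z')\,v_1(x,y,z)\big),\tag{2}
$$

where $(x,y,z)$ indexes cubes. It is proved in [11] that, for a box, this number is an integer, is unchanged by cyclic permutations of the coordinates in (2), and changes sign when the tiling is reflected in a coordinate plane.

Two consequences will be used repeatedly. Vertical dominoes contribute nothing to (2). Also, if a plane cuts a tiled box into two tiled boxes, then their twists add: apply (2) along an axis parallel to that plane.

Let $\mathcal O=\{s\in\mathbb R^3:|s_1|+|s_2|+|s_3|\le1\}$. Let $\mathcal K$ be the set of measurable maps $\mathcal B\to\mathcal O$, with the weak topology of $L^2$. It is compact and metrizable. Let $\mathcal F\subset\mathcal K$ be the closed convex set of maps whose extension by zero to $\mathbb R^3$ is divergence-free. The flow of a tiling $t$ of $n\mathcal B$ is $g_t(p)=v(np)$, an element of $\mathcal K$.

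For a square-integrable field $F$ with compact support, put

$$
\operatorname{BS}F(p)=\frac1{4\pi}\int \frac{F(p')\times(p-p')}{|p-p'|^3}\,dp',\qquad H(F)=\frac14\int F\cdot\operatorname{BS}F .
$$

If $F$ is divergence-free, then $\operatorname{curl}\operatorname{BS}F=F$ and $4H(F)$ is the helicity of $F$ [1]. The Biot–Savart operator $\operatorname{BS}$ is symmetric. Its kernel is weakly singular, so it is compact on $L^2(\mathcal B)$ (see also [3]). Hence $H$ is weakly continuous on bounded subsets of $L^2(\mathcal B)$.

We quote the hard-boundary large deviation principle of [4] in the case of a box.

**Theorem 2.1** (Chandgotia–Sheffield–Wolfram). *There is a continuous concave function $\operatorname{ent}:\mathcal O\to\mathbb R$, invariant under the symmetries of $\mathcal O$ and strictly concave in its interior, with the following property. Put*
$$
E(g)=\int_{\mathcal B}\big(\operatorname{ent}(0)-\operatorname{ent}(g(p))\big)\,dp\quad(g\in\mathcal F),\qquad E=\infty\ \text{ on }\mathcal K\setminus\mathcal F .
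$$
*Then $E$ is lower semicontinuous, and under $\mathbb P_n$ the flows $g_t$ satisfy a large deviation principle in $\mathcal K$ with speed $n^3$ and rate function $E$.*

The flexibility hypothesis of [4] holds because the zero flow takes values in the interior of $\mathcal O$. The flows of [4] live on lattice edges. Normalized so that the six brickwork tilings have currents at the vertices of $\mathcal O$, they have the same weak limits as $g_t$. By rescaling, Theorem 2.1 also applies to a box with rational sides, along those $n$ that make all its sides even.

Finally, let $Z(\mathcal R)$ denote the number of tilings of $\mathcal R$. By superadditivity [8], there is a constant $\lambda$ such that

$$
\log Z(\mathcal R)=(\lambda+o(1))\operatorname{vol}(\mathcal R)\tag{3}
$$

for boxes $\mathcal R$ whose sides are even and tend to infinity.

## 3. The twist as a helicity

We first write the helicity in a form resembling (2).

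**Lemma 3.1.** *If $F$ is bounded, compactly supported and divergence-free, then*
$$
4H(F)=\iint\!\!\iint_{z<z'}\big(F_1(x,y,z')F_2(x,y,z)-F_2(x,y,z')F_1(x,y,z)\big)\,dz\,dz'\,dx\,dy .
$$

*Proof.* Both sides are continuous in $L^2$ on fields with a common bounded support. By mollifying, we may assume that $F$ is smooth. Define
$$
A(x,y,z)=\Big(\int_{-\infty}^zF_2,\ -\int_{-\infty}^zF_1,\ 0\Big).
$$
Since $\operatorname{div}F=0$, we have $\operatorname{curl}A=F$. Thus $A-\operatorname{BS}F$ is a gradient on $\mathbb R^3$, and its integral against $F$ vanishes. It follows that $4H(F)=\int F\cdot A$, which is the stated formula. ∎

For a domino $d$ with center $c_d$, define a field supported on $d$ by
$$
\phi_d(p)=\big(1-|(p-c_d)\cdot v(d)|\big)\,v(d).
$$
Its normal component vanishes on the boundary of $d$. Its divergence is $1$ on the white cube of $d$ and $-1$ on the black cube, and its integral is $v(d)$.

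Let $t_0$ be the tiling of $n\mathcal B$ by vertical dominoes. For any tiling $t$ of $n\mathcal B$, put
$$
J_t=\sum_{d\in t}\phi_d-\sum_{d\in t_0}\phi_d .
$$
Each cube is covered once by each tiling, so $J_t$ is divergence-free. Moreover $|J_t|\le2$.

**Lemma 3.2.** $\operatorname{Tw}(t)=4H(J_t)$.

*Proof.* Apply Lemma 3.1. The horizontal components of $J_t$ come only from $t$, and at most one of them is nonzero in any cube. So the only contributions come from two distinct cubes of one column, one covered by a domino in the $x$ direction and the other by a domino in the $y$ direction.

On the first cube, $|J_{t,1}|$ is an affine function of $x$ with mean $1/2$. On the second, $|J_{t,2}|$ is an affine function of $y$ with mean $1/2$. The pair therefore contributes $\pm1/4$, with the same sign as in (2). ∎

**Proposition 3.3.** *As $n\to\infty$,*
$$
\max_t\big|n^{-4}\operatorname{Tw}(t)-H(g_t)\big|\longrightarrow0,
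$$
*the maximum being over all tilings of $n\mathcal B$. Every weak limit of flows $g_{t_n}$ belongs to $\mathcal F$.*

*Proof.* Put $\tilde g_t(p)=2J_t(np)$. By Lemma 3.2 and scaling, $H(\tilde g_t)=n^{-4}\operatorname{Tw}(t)$.

On each domino $d$, the fields $2\phi_d$ and $v(d)\mathbf 1_d$ have the same integral. The contribution of $t_0$ has integral zero on each $2\times2\times2$ block with even vertices. Hence, for a Lipschitz function $\varphi$,
$$
\Big|\int(\tilde g_t-g_t)\,\varphi\Big|\le C\operatorname{Lip}(\varphi)/n,
$$
uniformly in $t$.

All these fields lie in a fixed ball of $L^2(\mathcal B)$. This ball is weakly compact, so $H$ is uniformly weakly continuous on it, which gives the first claim. The second follows because each $\tilde g_t$ is divergence-free. ∎

## 4. Tilings with prescribed twist

We regard a tiling as a perfect matching of the graph of adjacent cubes. A *fractional tiling* assigns nonnegative weights to the edges, with total weight $1$ at each cube. The graph is bipartite, so by the Birkhoff–von Neumann theorem every fractional tiling is the mean of a random tiling.

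Orienting edges from white to black identifies edge weights with flows. A *plaquette* is a cycle of length four. If $\omega$ is a function on oriented plaquettes, $\partial\omega$ denotes the corresponding sum of circulations. Adding $\partial\omega$ to a system of weights does not change the total at any cube.

*Proof of Theorem 2.* Suppose a column has $n_x$ cubes covered by dominoes in the $x$ direction and $n_y$ covered by dominoes in the $y$ direction. Its contribution to (2) has absolute value at most $n_xn_y/4\le\lfloor N^2/4\rfloor/4$. This proves the upper bound.

For the lower bound, put $\delta=(N/M)^{1/3}$. We may assume that $\delta$ is small. We may also assume that $L$ and $M$ are even, since a leftover wall of thickness one can be tiled by parallel dominoes, which adds no twist. In what follows, all implied constants are absolute.

*Step 1: four extremal patterns.* Let $R$ be the horizontal quarter turn with $R(1,0,0)=(0,-1,0)$, and let $e_\alpha=R^\alpha(1,0,0)$ for $\alpha=0,1,2,3$. Consider the infinite slab of height $N$. Let $X_\alpha$ be its tiling with $v=e_\alpha$ on the lowest $\lfloor N/2\rfloor$ floors and $v=Re_\alpha$ on the others.

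Every column of $X_\alpha$ contributes exactly $\lfloor N^2/4\rfloor/4$ to (2). Its mean horizontal flux per column is
$$
u_\alpha=\tfrac12\big(\lfloor N/2\rfloor e_\alpha+\lceil N/2\rceil Re_\alpha\big)=R^\alpha u_0 .
$$

*Step 2: a positive background.* Divide each floor of the box into $2\times2$ blocks. Do this either in the standard way, or shifted by $(1,1)$ with the outer ring tiled separately. Filling all blocks in the $x$ direction, or all in the $y$ direction, gives four tilings.

Two more tilings are obtained by joining floors $1$–$2$, $3$–$4,\dots$, or floors $2$–$3$, $4$–$5,\dots$, with vertical dominoes. Leftover floors are filled with standard blocks.

Let $X_*$ be the average of these six tilings. Away from the vertical sides of the box, $X_*$ is $2$-periodic in both horizontal directions, has zero mean flux, and gives every edge weight at least $1/6$. We use the same symbol for this periodic pattern on the slab.

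Let $U_\alpha$ be the constant horizontal flow equal to $u_\alpha/N$ on every floor. We claim that

$$
X_\alpha-X_*-U_\alpha=\partial\omega_\alpha,\qquad |\omega_\alpha|=O(N),\tag{4}
$$

for a periodic $\omega_\alpha$. The left side is bounded, periodic and divergence-free, and has zero mean flux. Using vertical plaquettes with coefficients $O(N)$, move all its horizontal flow to the lowest floor. By conservation, no vertical flow remains. What is left is a $2$-periodic planar divergence-free flow of size $O(N)$ and mean zero. It has a periodic stream function of size $O(N)$, which proves (4).

*Step 3: gluing the patterns.* Put $\ell=N/\delta$ and $r=\ell/\delta$, so that $r/M=\delta$.

The vectors $u_\alpha$ are the four quarter turns of one vector. Hence there is a pyramid function over a suitably rotated square of side $r$ that vanishes on the boundary of the square and whose rotated gradient $\nabla^\perp$ takes the four values $u_\alpha$. Pack translates of this square into the base of the box, staying at distance at least $2\ell$ from the boundary and leaving a fraction $O(\delta)$ of the area uncovered. Let $\psi_0$ be the sum of the corresponding pyramids.

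Convolve with a smooth probability density supported in a disk of radius $\ell$. This turns $\psi_0$ into a function $\psi$, and the indicator of $\{\nabla^\perp\psi_0=u_\alpha\}$ into a function $\chi_\alpha$. We have
$$
\chi_\alpha\ge0,\qquad\sum_\alpha\chi_\alpha\le1,\qquad|\nabla\chi_\alpha|=O(1/\ell),\qquad\nabla^\perp\psi=\sum_\alpha\chi_\alpha u_\alpha .
$$

Evaluate these functions at the horizontal positions of plaquettes and edges. Give each horizontal plaquette the value $\psi/N$, oriented so that its boundary flow approximates $\nabla^\perp\psi/N$. Set
$$
W=\partial\Big(\psi/N+\sum_\alpha\chi_\alpha\omega_\alpha\Big).
$$
By (4) and the gradient bound, on every edge
$$
W=\sum_\alpha\chi_\alpha(X_\alpha-X_*)+O(N/\ell).
$$
Also, $W$ vanishes near the vertical sides of the box.

Take $\varepsilon=C_1\delta$ and put $X=X_*+(1-\varepsilon)W$. Away from the vertical sides, $X\ge\varepsilon/6-O(\delta)$. So $X$ is nonnegative if $C_1$ is large enough, and it is then a fractional tiling.

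*Step 4: rounding.* Let $t$ be a random tiling with mean $X$. Outside a fraction $O(\ell/r+r/M)=O(\delta)$ of the columns, some $\chi_\alpha$ equals $1$ near the column. In such a column, each cube is covered by its domino in $X_\alpha$ with probability $1-O(\delta)$.

Changing the vector of one cube alters the contribution of its column to (2) by $O(N)$. Each of these columns therefore has expected contribution $\lfloor N^2/4\rfloor/4-O(\delta N^2)$. Each remaining column contributes at least $-N^2/16$. Thus
$$
\mathbb E\operatorname{Tw}(t)\ge\tfrac14\lfloor N^2/4\rfloor LM\,(1-O(\delta)),
$$
and some tiling has at least this twist. ∎

To prescribe the twist exactly, we also need to realize all intermediate values.

**Lemma 4.1.** *There is $c_0>0$ such that a box whose sides are even and at least $m$ has a tiling of twist $k$ for every integer $|k|\le c_0m^4$.*

*Proof.* Consider the $3\times3\times2$ box. Cover its central column by a vertical domino, and tile the two rings around it by opposite pinwheels. The four corner columns contribute equal terms $\pm1/4$ to (2), and the other columns contribute zero. After a reflection if necessary, the twist is $1$. Adding vertical dominoes gives a tiling of the cube of side $4$, or of any larger even cube, with twist $1$.

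Now place a sufficiently flat box with even sides inside a large cube, and fill the rest vertically. By Theorem 2, for each $j\ge2$ the cube of side $2^j$ has a tiling with twist $k_j$, where
$$
k_2=1,\qquad c\,2^{4j}\le k_j\le2^{4j}
$$
for an absolute $c>0$. Choose an integer $A$ bounding all ratios $k_{j+1}/k_j$. By the greedy algorithm, every integer $0\le k\le k_J$ can be written as $\sum_{j=2}^Jd_jk_j$ with $0\le d_j\le A$.

Place $d_j$ copies of the $j$-th tiled cube, for each $j$, side by side on the bottom of the box. They fit provided $A2^{J+1}\le m$. Fill the rest with vertical dominoes. By (2), the resulting twist is $k$.

Taking $J$ maximal gives $k_J\ge c_0m^4$, and reflection gives the negative values. The finitely many small values of $m$ are covered by decreasing $c_0$. ∎

## 5. The variational problem

**Lemma 5.1.** *We have $\tau_*>0$, and the minimum in* (1) *is attained for all $|\tau|\le\tau_*$. The function $I$ is finite, even and lower semicontinuous. It satisfies*
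$$
I(\mu^2\tau)\le\mu I(\tau)\qquad(0\le\mu\le1),\tag{5}
$$
*is strictly increasing on $[0,\tau_*]$, and has $I(0)=I(0+)=0$.*

*Proof.* Lemma 4.1 and Proposition 3.3 give $\tau_*>0$. A reflection of $\mathcal B$ preserves $\mathcal F$ and $E$ and reverses the sign of $H$. Also $H(\mu g)=\mu^2H(g)$. So $H(\mathcal F)=[-\tau_*,\tau_*]$, and $I$ is even.

Existence of minimizers and lower semicontinuity of $I$ follow from compactness of $\mathcal F$, continuity of $H$ and lower semicontinuity of $E$.

Since $E$ is convex and $E(0)=0$, we have $E(\mu g)\le\mu E(g)$. This gives (5). Symmetry and strict concavity show that $\operatorname{ent}$ has its unique maximum at $0$. Hence $E(g)>0$ for $g\neq0$, and $I(\tau)>0$ for $\tau\ne0$. The remaining claims follow from (5). ∎

The next lemma frees a thin slab at the top of the box without increasing the entropy deficit.

**Lemma 5.2.** *Let $0\le\tau<\tau'\le\tau_*$, and let $\theta<1$ be positive with $\theta^2\tau'\ge\tau$. Then the box $\mathcal B^\theta=[0,a]\times[0,b]\times[0,\theta c]$ carries a divergence-free $\mathcal O$-valued flow $f$ with $H(f)=\tau$ and entropy deficit at most $I(\tau')$.*

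*Proof.* Let $g$ be a minimizer for $\tau'$, and define
$$
g^\theta(x,y,z)=(g_1,g_2,\theta g_3)(x,y,z/\theta).
$$
This field is supported in $\mathcal B^\theta$, is divergence-free and takes values in $\mathcal O$. By Lemma 3.1, $H(g^\theta)=\theta^2\tau'$.

The function $\operatorname{ent}$ is concave and even in its third variable, so $\operatorname{ent}(s_1,s_2,\theta s_3)\ge\operatorname{ent}(s)$. The deficit of $g^\theta$ is therefore at most $\theta E(g)$. Take $f=\mu g^\theta$, where $\mu\in[0,1]$ satisfies $\mu^2\theta^2\tau'=\tau$. ∎

Minimizers satisfy the following first-order condition.

**Proposition 5.3.** *Let $g$ be a minimizer in* (1) *with $\tau>0$. There is $\gamma\ge0$ such that $g$ maximizes*
$$
f\longmapsto\int f\cdot\operatorname{BS}g-\gamma E(f)
$$
*over $\mathcal F$.*

*Proof.* Suppose that some $f\in\mathcal F$ satisfied both $\int(f-g)\cdot\operatorname{BS}g>0$ and $E(f)<E(g)$. For small $s>0$, the flow $g+s(f-g)$ would have larger helicity and smaller deficit than $g$. This contradicts the monotonicity of $I$.

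Hence the convex set of pairs $(\xi,\eta)$ such that
$$
\xi\le\int(f-g)\cdot\operatorname{BS}g\quad\text{and}\quad\eta\ge E(f)-E(g)\qquad\text{for some }f\in\mathcal F
$$
misses the quadrant $\{\xi>0,\ \eta<0\}$. A separating line gives $\alpha,\gamma\ge0$, not both zero, with $\alpha\xi\le\gamma\eta$ on this set. If $\alpha=0$, then $g$ would minimize $E$, which is false. Divide by $\alpha$. ∎

Suppose that, on some open set, $g$ takes values in a compact part of the interior of $\mathcal O$ near which $\operatorname{ent}$ is continuously differentiable. There, Proposition 5.3 gives
$$
\operatorname{curl}\big(-\gamma\nabla\operatorname{ent}(g)\big)=g .
$$
This is a nonlinear form of the Beltrami equation, which arises in Woltjer's problem of minimizing magnetic energy at fixed helicity [14].

## 6. Additive properties and proof of Theorem 1

A large deviation principle controls the twist only up to $o(n^4)$. Additivity lets us correct this error exactly, inside a slab that costs little entropy.

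*Proof of item* (ii). By reflection we may assume $\tau\ge0$.

For the upper bound, fix $\delta>0$. By Proposition 3.3, for large $n$ the event $\operatorname{Tw}(t)=k_n$ implies $|H(g_t)-\tau|\le\delta$. This is a closed condition in $\mathcal K$, so Theorem 2.1 gives
$$
\limsup n^{-3}\log\mathbb P_n(\operatorname{Tw}=k_n)\le-\min_{|\sigma-\tau|\le\delta}I(\sigma).
$$
As $\delta\to0$, the right side tends to $-I(\tau)$, by lower semicontinuity.

For the lower bound, fix $\tau'\in(\tau,\tau_*)$. Let $q$ be a large integer and put $\theta=1-1/(qc)$, so that $\theta^2\tau'\ge\tau$. Let $n'$ be the largest multiple of $2q$ not exceeding $n$. The box $n'\mathcal B^\theta$ has even sides.

Take the flow $f$ of Lemma 5.2. Apply the lower bound of Theorem 2.1, for the box $\mathcal B^\theta$, to the open neighborhood
$$
\{g:|H(g)-\tau|<c_0q^{-4}/2\}
$$
of $f$. Together with Proposition 3.3, it shows that at least
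$$
Z(n'\mathcal B^\theta)\exp\big(-n^3(I(\tau')+o(1))\big)
$$
tilings $t$ of $n'\mathcal B^\theta$ satisfy $|\operatorname{Tw}(t)-k_n|\le c_0(n/q)^4$.

Place such a tiling in a bottom corner of $n\mathcal B$. Fill the rest of the floors that it occupies with vertical dominoes, which leaves the twist unchanged. Above these floors there remains a box whose sides are even and at least $n/q$. By Lemma 4.1, this box has a tiling of twist $k_n-\operatorname{Tw}(t)$.

By additivity, the resulting tiling of $n\mathcal B$ has twist exactly $k_n$. Distinct tilings $t$ give distinct results. By (3),
$$
\log Z(n'\mathcal B^\theta)-\log Z(n\mathcal B)=-\lambda ab\,n^3/q+o(n^3).
$$
Consequently,
$$
\liminf n^{-3}\log\mathbb P_n(\operatorname{Tw}=k_n)\ge-I(\tau')-\lambda ab/q .
$$
Let $q\to\infty$, and then let $\tau'$ decrease to $\tau$. ∎

*Proof of item* (i). By Proposition 3.3 and compactness, the maximal twist is at most $(\tau_*+o(1))n^4$.

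Suppose that, for infinitely many $n$, some integer $k_n$ with $|k_n|\le(\tau_*-\varepsilon)n^4$ were not attained. Along a subsequence, $k_n/n^4$ would converge to some $\tau$ with $|\tau|<\tau_*$. This contradicts the lower bound in (ii), since $I$ is finite. ∎

*Proof of item* (iii). Let $\mathcal U\subset\mathcal K$ be an open set containing all minimizers for $\tau$. By compactness and lower semicontinuity, there are $\delta,\eta>0$ such that $E\ge I(\tau)+\eta$ on the closed set
$$
\{g\notin\mathcal U:\ |H(g)-\tau|\le\delta\}.
$$
Theorem 2.1 and Proposition 3.3 then give
$$
\mathbb P_n(g_t\notin\mathcal U,\ \operatorname{Tw}=k_n)\le\exp\big(-n^3(I(\tau)+\eta-o(1))\big).
$$
Dividing by the estimate in (ii) shows that the conditional probability tends to zero. The last assertion holds because $H(0)=0$. ∎

## 7. Examples and consequences

**Flat boxes and cubes.** Theorems 1 and 2 show that $\tau_*/(abc^2)\to1/16$ as $a/c$ and $b/c$ tend to infinity. For two floors, the maximal twist is asymptotic to $LM/4$.

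The constant for cubes is strictly smaller than $1/16$. In a tiling of the cube of side $n$, choose as vertical axis a direction used by at least a third of the dominoes. A column contributes at most $n_xn_y/4\le n(n_x+n_y)/16$ to (2). Summing over columns gives $\operatorname{Tw}\le n^4/24$.

**A twist of size $o(n^4)$ leaves no macroscopic trace.** Since $I$ is continuous at $0$, item (ii) gives $\mathbb P_n(\operatorname{Tw}=k_n)=e^{-o(n^3)}$ for every integer sequence $k_n=o(n^4)$. So an event of probability at most $e^{-\eta n^3}$, for fixed $\eta>0$, remains exponentially unlikely after conditioning on such a twist. This includes twists proportional to the volume of the box, with any constant of proportionality.

In contrast, a twist of order $n^4$ forces a macroscopic circulation. By Proposition 3.3, no sequence of flips can remove it, even with the help of $o(n^4)$ trits.

**Weighting by the twist.** Give each tiling the weight $e^{\beta\operatorname{Tw}(t)/n}$. Proposition 3.3, Theorem 2.1 and Varadhan's lemma give
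$$
\lim n^{-3}\log\mathbb E_n\,e^{\beta\operatorname{Tw}/n}=\max_{|\tau|\le\tau_*}\big(\beta\tau-I(\tau)\big).
$$
As soon as $\beta>\inf_{\tau>0}I(\tau)/\tau$, a typical weighted tiling has a nonzero macroscopic flow.

With a fixed weight $\rho^{\operatorname{Tw}(t)}$, where $\rho>1$, the twist divided by $n^4$ converges in probability to $\tau_*$. Indeed, there are only $e^{O(n^3)}$ tilings, while a loss of $\varepsilon n^4$ in twist costs a factor $\rho^{-\varepsilon n^4}$. An arbitrarily small fixed bias between positive and negative trits thus drives the equilibrium twist to its asymptotic maximum.

We do not know the value of $\tau_*$ for the cube, whether $I$ is continuous everywhere, or whether $\inf_{\tau>0}I(\tau)/\tau$ is positive.
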